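# A short proof of stable blow-up for the parabolic–parabolic Keller–Segel system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweyer proved that the fully parabolic Keller–Segel system in the plane has a stable radial blow-up regime, in which the ground state concentrates at the scale $\sqrt{T-t}\,e^{-\sqrt{|\log(T-t)|/2}+O(1)}$. We give a short, self-contained proof of this theorem, with the same norms and the same conclusions. One explicit term replaces the approximate profile, all coercivity comes from Hardy's inequality and one integration of an ODE, and the rate follows from one exact identity.

## 1. Introduction

We consider radial solutions of
$$
u_t=\nabla\cdot(\nabla u+u\nabla v),\qquad v_t=\Delta v-u,\qquad x\in\mathbb R^2. \tag{1.1}
$$
The ground state is $Q=8(1+|x|^2)^{-2}$, $\phi_Q=2\log(1+|x|^2)$, and it has mass $8\pi$. As in [S], put
$$
\|u\|_{H^2_Q}=\|(1+|x|^2)\Delta u\|_{L^2}+\|(1+|x|)\nabla u\|_{L^2}+\|u\|_{L^2},
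$$
$$
\|v\|_N=\|(1+|x|)\nabla\Delta v\|_{L^2}+\|\Delta v\|_{L^2},
$$
$$
\|(u,v)\|_{W_Q}=\|u\|_{H^2_Q}+\|v\|_N,\qquad \|(u,v)\|_{\mathcal E}=\|(u,v)\|_{W_Q}+\|u\|_{L^1}.
$$
Let $\mathcal E$ be the space of radial pairs for which the last quantity is finite. That quantity does not see constants added to $v$. Let $\mathcal E_+$ be the subset where $u>0$ and $v>0$.

**Theorem** (Schweyer [S, Theorem 1.1]). *For every sufficiently small $\alpha>0$ there is a nonempty set $\mathcal O\subset\mathcal E_+$ of data with $\|(u_0-Q,v_0-\phi_Q)\|_{\mathcal E}<\alpha$, whose maximal solutions $(u,v)\in C([0,T);\mathcal E)$ satisfy the following.*

1. *Small supercritical mass: $8\pi<\int u_0<8\pi+\alpha$.*
2. *Blow-up: $T<\infty$.*
3. *Profile and rate: for $0\le t<T$,*
$$
u=\frac1{\lambda(t)^2}(Q+\varepsilon)\Big(t,\frac x{\lambda(t)}\Big),\qquad v=(\phi_Q+\eta)\Big(t,\frac x{\lambda(t)}\Big),
$$
*where, as $t\to T$, we have $\|(\varepsilon,\eta)(t)\|_{W_Q}\to0$ and*
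$$
\lambda(t)=\sqrt{T-t}\;e^{-\sqrt{|\log(T-t)|/2}+O(1)}.
$$
4. *Stability: $\mathcal O$ is open in $\mathcal E_+$.*

The proof also gives $\|(\varepsilon,\eta)\|_{W_Q}\le C\lambda^2/(T-t)$, and it shows that for all small $a>0$ the set $\mathcal O$ contains the explicit data
$$
u_0=Q+\frac{8a\,e^{-a|x|^2}}{1+|x|^2},\qquad v_0=\phi_Q+1. \tag{1.2}
$$

### Previous results

Herrero and Velázquez constructed radial solutions with this blow-up mechanism in a disc, for the parabolic–elliptic system [HV1] and for the fully parabolic one [HV2].

For the parabolic–elliptic system in the plane, Raphaël and Schweyer [RS] proved radial stability. Collot, Ghoul, Masmoudi and Nguyen [CGMN] obtained the sharp constant and nonradial stability by spectral analysis. Buseghin, Dávila, del Pino and Musso [BDPM] gave a gluing construction. Mizoguchi [M2] proved that the rate is universal among radial solutions; see also the survey [BC].

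For the fully parabolic Cauchy problem, finite-time blow-up was also proved by Mizoguchi [M1]. See [HW] for a recent account of blow-up asymptotics in the fully parabolic case. To my knowledge, [S] contains the only previous proof of the theorem above.

### What is new

The contribution of this paper is the proof. The argument of [S] uses:

- a second-order approximate profile, with a radiation term and a localization;
- two coercivity results proved by compactness;
- truncated adjoint directions and two decompositions of the flow;
- an energy with correction terms, and six bootstrap bounds.

Three observations replace these constructions.

**An explicit corrector.** For any function $\lambda(t)$, the pair
$$
v=2\log(\lambda^2+|x|^2),\qquad u=\Delta v-v_t=\frac1{\lambda^2}Q\Big(\frac x\lambda\Big)-\frac{4\lambda\lambda_t}{\lambda^2+|x|^2}
$$
solves the second equation of (1.1) exactly, and the first with error $-v_{tt}$. The last term of $u$ is the only corrector we use, and we never cut it off.

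**A sum of squares.** In two suitable unknowns $(g,j)$, the Lyapunov functional and its dissipation are both sums of squares. They vanish on the scaling mode and on the corrector. The main energy inequality (Lemma 3) therefore needs no profile, no orthogonality condition and no smallness.

**One identity for the rate.** We average the partial mass against a backward heat kernel whose width is chosen from the solution. The resulting identity (Lemma 6) gives the sharp law from remainder bounds that are pure powers of the small parameter. No logarithmic gain is needed in the energy estimates.

Several ideas are borrowed. Partial masses go back to Jäger and Luckhaus [JL]. Our functional $H$ is a rewriting of the quadratic form used in [RS, S], namely the Hessian of the free energy evaluated on the linearized velocity. Those papers also use a second parameter measured at the parabolic scale. The Gaussian average is a form of the projection on the neutral self-similar mode in [HV1, CGMN].

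No result of these papers is used. We rely only on the inequalities of Hardy and Ladyzhenskaya, the implicit function theorem, and standard linear parabolic theory.

## 2. Preliminaries

### Notation and elementary inequalities

For functions of $y\in(0,\infty)$, a prime denotes $\partial_y$, $\|\cdot\|$ is the $L^2(dy)$ norm, and unmarked integrals are over $(0,\infty)$. Put
$$
p=1+y,\qquad q=\frac2{p^2},\qquad \psi=yq,\qquad \bar f(y)=\frac1y\int_0^yf.
$$
We use constantly that
$$
q'=-\frac{2q}p,\qquad \psi'=\Big(\frac2p-1\Big)q,\qquad \int_0^yq=2-\frac2p,\qquad y\psi=\frac{2y^2}{p^2},\qquad \psi\le\frac12 .
$$
Hardy's inequality gives
$$
\|\bar f\|_{L^k}\le2\|f\|_{L^k}\quad(k=2,4),\qquad \Big\|q\int_0^yf\Big\|\le4\|f/p\|. \tag{2.1}
$$
The second bound holds because $q\,|\int_0^yf|\le \frac2y\int_0^y|f|/p$. We also have
$$
\|p^{-k}f\|\lesssim\|p^{-k}yf'\|+\Big|\int_0^1\psi f\Big|\qquad(k=1,2). \tag{2.2}
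$$
Indeed, Hardy's inequalities with base point $1$ read
$$
\int_0^1(f-f(1))^2\le4\int_0^1y^2f'^2,\qquad \int_1^\infty \frac{(f-f(1))^2}{y^{2k}}\le4\int_1^\infty \frac{y^2f'^2}{y^{2k}},
$$
and $|f(1)|\int_0^1\psi\le|\int_0^1\psi f|+\int_0^1\psi|f-f(1)|$.

Define
$$
\|f\|_X=\|f\|+\|pf'\|+\|ypf''\|,\qquad \|f\|_Y=\|f\|+\|\sqrt{yp}\,f'\|.
$$
If $u(x)=f(y)$ with $y=|x|^2$, then $|\nabla u|=2\sqrt y\,|f'|$ and $\Delta u=4(yf')'$. Moreover $\|f'\|\le2\|(yf')'\|$ by (2.1). Hence $\|u\|_{H^2_Q}\simeq\|f\|_X$. Likewise $\|v\|_N\simeq\|f\|_Y$ if $\Delta v=f(|x|^2)$.

Integrating $(f^2)'$ and $(f'^2)'$ from $y$ to $\infty$, and using that the weights increase, we get
$$
\|\sqrt p\,f\|_{L^\infty}+\|p\sqrt y\,f'\|_{L^\infty}\lesssim\|f\|_X. \tag{2.3}
$$

**Lemma 1.** *Let $z=\int_0^y\zeta$ and $G=(zw)'$. Then*
$$
\|\sqrt p\,G\|+\|p\sqrt y\,G'\|\lesssim\|w\|_X\|\zeta\|_Y .
$$

*Proof.* We have $G=\zeta w+zw'$ and $G'=\zeta'w+2\zeta w'+zw''$. In the two terms containing $z$, use $|z|\le\sqrt y\,\|\zeta\|$. In the other three, apply (2.3) to $w$. ∎

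### Local theory

**Lemma 2.** *Data in $\mathcal E_+$ generate a unique maximal solution in $C([0,T);\mathcal E)$. It is smooth for $t>0$, $u$ is positive, and $\int u\,dx$ is constant. If $T<\infty$, then $\|(u,v)\|_{W_Q}$ is unbounded on $[0,T)$.*

*Proof.* By radial symmetry, $\omega=\Delta v$ determines $\nabla v$, and $\|\nabla v\|_{L^\infty}\lesssim\|\omega\|_{L^2}$. We solve
$$
u=e^{t\Delta}u_0+\int_0^te^{(t-\tau)\Delta}\nabla\cdot(u\nabla v)\,d\tau,\qquad \omega=e^{t\Delta}\omega_0-\int_0^te^{(t-\tau)\Delta}\Delta u\,d\tau,
$$
and then set $v=v_0+\int_0^t(\omega-u)\,d\tau$.

For $t\le1$, the operators $e^{t\Delta}$ and $\sqrt t\,\nabla e^{t\Delta}$ are uniformly bounded on polynomially weighted $L^2$ spaces, and they commute with derivatives. Viewing radial functions as functions of $|x|^2$ and using Lemma 1, we obtain
$$
\|e^{t\Delta}\nabla\cdot(u\nabla v)\|_X\lesssim t^{-1/2}\|u\|_X\|\omega\|_Y,\qquad \|e^{t\Delta}\Delta u\|_Y\lesssim t^{-1/2}\|u\|_X .
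$$
The contraction principle gives a unique solution, continuous in $X\times Y$, on an interval depending only on $\|(u_0,v_0)\|_{W_Q}$.

The function $u$ solves a linear Fokker–Planck equation with bounded drift. It is therefore continuous in $L^1$, positive, and of constant mass. Since $u$ and $\nabla v$ are bounded, interior parabolic regularity gives smoothness for $t>0$. ∎

### Rescaled equations

Put $\rho=|x|^2/4$, so that $\Delta=\partial_\rho\rho\,\partial_\rho$ and $dx=4\pi\,d\rho$. The partial masses $m=\int_0^\rho u\,d\rho$ and $n=\rho v_\rho$ satisfy
$$
m_t=\rho u_\rho+nu,\qquad n_t=\rho\,(n_\rho-u)_\rho. \tag{2.4}
$$
Given a scale $\ell=\lambda^2/4>0$, put $y=\rho/\ell=|x|^2/\lambda^2$ and define $w,\zeta,z$ by
$$
\ell u=q+w,\qquad \ell\Delta v=q+\zeta,\qquad z=\int_0^y\zeta .
$$
Then $n=2-2/p+z$. In the notation of the theorem, $\varepsilon=4w$ and $\Delta\eta=4\zeta$, so
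$$
W:=\|w\|_X+\|\zeta\|_Y\simeq\|(\varepsilon,\eta)\|_{W_Q}.
$$
Our two unknowns are
$$
g=(w/q)'+\bar\zeta,\qquad j=(\zeta-w)'-qg. \tag{2.5}
$$
Note that $\psi g=yw'+2yw/p+qz$ is the linear part of the flux $y(q+w)'+n(q+w)$.

Now let $\ell$ depend on time, and put $\kappa=-\ell_t$ and $ds=dt/\ell$. In the variables $(s,y)$, the system (2.4) becomes
$$
w_s+\kappa(yw)'=\big(\psi(g-\kappa)\big)'+G,\qquad G=(zw)', \tag{2.6}
$$
$$
z_s+\kappa y\zeta=yj+\psi(g-\kappa). \tag{2.7}
$$

## 3. The energy inequality

Define
$$
H=\int y\psi\,g'^2+\int yj^2,\qquad R=\frac{(y\psi g')'}{\psi}+j,\qquad D=\int\psi R^2+\int\big((yj)'\big)^2 .
$$
From (2.5),
$$
\frac gp=\frac{pw'}2+w+\frac{\bar\zeta}p,\qquad \frac{yg'}p=\frac{ypw''}2+2yw'+\frac{yw+\zeta-\bar\zeta}p .
$$
Together with the definition of $j$, this gives
$$
\|g/p\|+\sqrt H\lesssim W. \tag{3.1}
$$
For functions smooth up to $y=0$, we have $j=\overline{(yj)'}$ and $\psi g'=\overline{\psi(R-j)}$. Two applications of (2.1) give
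$$
\|j\|+\|\psi g'\|\lesssim\sqrt D. \tag{3.2}
$$

Differential inequalities in $s$ are understood in the sense of distributions.

**Lemma 3.** *Consider a solution and any smooth positive function $\ell(t)$ with $\kappa\ge0$. Then, for $t>0$,*
$$
H_s+\kappa H+D\le C(\kappa^2+W^2)W^2,
$$
*where $C$ is an absolute constant.*

*Proof.* Direct differentiation gives the following three identities, the first for any function $\varphi$:
$$
\big((\psi\varphi)'/q\big)'+q\varphi=y\varphi''+\frac2p\varphi'=\frac{(y\psi\varphi')'}\psi,
$$
$$
\big((yw)'/q\big)'+\zeta=yg'+(pw)'+\bar\zeta,
$$
$$
\big(y(\zeta-w)\big)''=yj'+2j+\psi g'+\frac{2qg}p .
$$
For the second, use $(yw)'/q=y(w/q)'-w/q+pw$ and $\zeta=(y\bar\zeta)'$.

Insert (2.6) and (2.7) into $g_s=(w_s/q)'+z_s/y$. The first two identities give
$$
g_s+\kappa yg'=R+f,\qquad f:=(G/q)'-\kappa\big((pw)'+\bar\zeta\big). \tag{3.3}
$$
Equations (2.6) and (2.7) also give $(\zeta-w)_s+\kappa(y(\zeta-w))'=(yj)'-G$. By the third identity and (3.3),
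$$
j_s+\kappa(yj'+2j)=\big((yj)'-G\big)'-q(R+f)-\frac{2\kappa qg}p. \tag{3.4}
$$

Multiply the $y$-derivative of (3.3) by $y\psi g'$, multiply (3.4) by $yj$, and integrate by parts. The transport terms are
$$
\int y\psi g'(yg')'=\int\Big(\frac12-\frac1p\Big)y\psi g'^2,\qquad \int yj\,(yj'+2j)=\int yj^2 .
$$
The two terms containing $R+f$ combine into $-\int\psi R(R+f)$. Therefore
$$
\begin{aligned}
\frac12H_s&+\frac\kappa2\int y\psi g'^2+\kappa\int yj^2+D\\
&=\kappa\int\frac\psi p\,(yg'^2-2gj)-\int\psi Rf+\int(yj)'G .
\end{aligned} \tag{3.5}
$$
By (3.1) and (3.2), the first term on the right is at most
$$
\kappa\big(\|yg'/p\|\,\|\psi g'\|+2\|g/p\|\,\|\psi j\|\big)\lesssim\kappa W\min(\sqrt H,\sqrt D).
$$
By Lemma 1, $\|\sqrt\psi f\|+\|G\|\lesssim(\kappa+W)W$. So the right side of (3.5) is $\lesssim(\kappa+W)W\sqrt D$, and Young's inequality gives the claim.

It remains to justify the integrations by parts. There are no boundary terms at $y=0$, where all functions are smooth. At infinity, insert the weight $\chi(y/\Lambda)^2$, where $\chi$ is a standard cutoff and $\Lambda\ge1$. Let $D_\Lambda$ be $D$ with this weight, and let $H_\Lambda$ be the part of $H$ coming from $y\ge\Lambda$. The terms in which the weight is differentiated are
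$$
\lesssim\kappa H_\Lambda+\sqrt{H_\Lambda}\,\big(\sqrt{D_\Lambda}+(\kappa+W)W\big).
$$
The truncated identity first bounds $\int D_\Lambda\,ds$ on compact time intervals, uniformly in $\Lambda$. Thus $D\in L^1_{\rm loc}(ds)$. The extra terms then tend to zero in $L^1_{\rm loc}(ds)$ as $\Lambda\to\infty$, which proves (3.5). ∎

## 4. The trapped regime

From now on, $u>0$ and $8\pi<\int u\,dx<8\pi+\alpha$, with $\alpha\le1$.

### The scale $\ell$

Call $\ell$ *admissible* for $(u,v)$ if
$$
\int_0^1z=0,\qquad \int_0^1y(q+\zeta)>0. \tag{4.1}
$$
The first integral equals $\ell^{-1}\int_0^\ell n\,d\rho$ minus a constant, and the second is $\ell\partial_\ell$ of the first. By the implicit function theorem, an admissible scale persists and varies continuously under perturbations in $\mathcal E$. Along a solution it continues locally as a $C^1$ function of $t$, smooth for $t>0$.

Integrating (2.7) over $(0,1)$ gives
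$$
\int_0^1\psi(g-\kappa)=\int_0^1y(\kappa\zeta-j). \tag{4.2}
$$
By (4.1), this determines $\kappa$ as a continuous function of $(w,\zeta)\in X\times Y$.

### The small parameter $\beta$

For $\theta>0$ put
$$
A(\theta)=\int_0^\infty\big(m(\theta\tau)-2\big)\,\tau e^{-\tau}\,d\tau .
$$
This measures the excess of mass over $8\pi$ at the scale $\rho\approx\theta$. We have $\partial_\theta A>0$ and $0<A(\infty)<\alpha/4\pi$.

The function $b\mapsto2b\log(1/b)-A(\ell/b)$ therefore has positive derivative on $(0,1/e)$, and it changes sign there. Let $\beta$ be its unique zero, and put $L=\log(1/\beta)$ and $\theta=\ell/\beta$. Thus
$$
A(\theta)=2\beta L,\qquad 0<\beta<\alpha. \tag{4.3}
$$
The number $\beta$ depends continuously on $(u,\ell)\in L^1\times(0,\infty)$, and it is $C^1$ along solutions. By conservation of mass, it stays small automatically.

### Trapped solutions

Let $K\ge1$ be an absolute constant, to be fixed in Section 5. Put
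$$
Z=\|\zeta\|^2+\|y\zeta'\|^2,\qquad E=\frac H{\beta^3}+\frac{KZ}{\beta^2}.
$$
A pair $(u,v)$ with an admissible scale is *trapped* if
$$
|\kappa-\beta|<\beta/2,\qquad E<K. \tag{4.4}
$$
In that case $H\le K\beta^3$ and $Z\le\beta^2$.

In Lemmas 4–6 we consider a solution that is trapped on an interval of positive times, and we take $\alpha$ small in terms of $K$. A subscript $K$ marks constants that may depend on $K$.

We now subtract the corrector. Put
$$
\xi=w-\frac{2\kappa}p,\qquad h=\zeta-\xi .
$$
Then (2.5) becomes
$$
g-\kappa=(\xi/q)'+\bar\zeta,\qquad h'=j+q(g-\kappa). \tag{4.5}
$$

**Lemma 4 (size of the remainder).** *We have*
$$
\|\xi\|_X+\|\sqrt y\,\zeta'\|\lesssim_K\beta^{5/4}, \tag{4.6}
$$
$$
\xi=r+O_K(\beta p^{-3/2})\quad\text{for some $r$ with}\quad\|r\|\lesssim_K\beta^{3/2}. \tag{4.7}
$$
*Moreover $W\le C\beta$, with $C$ independent of $K$.*

*Proof.* By (4.2), $|\int_0^1\psi(g-\kappa)|\lesssim\beta^2+\sqrt H$. So (2.2) with $k=1$, followed by (4.5), gives
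$$
\|yg'/p\|+\|(g-\kappa)/p\|+\|\sqrt y\,h'\|\lesssim_K\beta^{3/2}. \tag{4.8}
$$
Put $\delta=\beta^{3/2}+\|h\|_{L^4}$, which is finite because $h\in Y$. Since $1/p\in L^4$, (2.1) gives $\|h/p\|+\|\bar h/p\|\lesssim\delta$.

*Step 1: integrating an ODE.* We have $y\psi(\bar\xi/q)'=y\xi+(1-2/p)\int_0^y\xi$. Differentiating and using (4.5), we find
$$
\big(y\psi(\bar\xi/q)'\big)'=\psi\big((\xi/q)'+\bar\xi\big)=\psi\,(g-\kappa-\bar h).
$$
The function $p\psi=2y/p$ is increasing. By Cauchy–Schwarz, the integral of the right side over $(0,y)$ is thus $O_K(\delta y^{3/2}/p)$. Hence $|(\bar\xi/q)'|\lesssim_K\delta p/\sqrt y$, and a second integration gives
$$
\bar\xi=\tfrac12\xi(0)\,q+O_K(\delta).
$$
By (4.1), $\int_0^1y(\bar\xi+\bar h)=0$, which forces $|\xi(0)|\lesssim_K\delta$. Consequently $|\bar\xi|\lesssim_K\delta$ and $\|\bar\zeta/p\|\lesssim_K\delta$.

*Step 2: the norm of $\xi$.* Let $\sigma=(\xi/q)'=g-\kappa-\bar\zeta$, so that $\|\sigma/p\|\lesssim_K\delta$. We have
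$$
\xi=q\Big(\tfrac12\xi(0)+\int_0^y\sigma\Big), \tag{4.9}
$$
$$
p\xi'=\frac{2\sigma}p-2\xi,\qquad yp\,\xi''=\frac{2(yg'-\xi-h+\bar\zeta)}p-\frac{2y\sigma}{p^2}-3y\xi' .
$$
With (2.1), these formulas bound $\|\xi\|$, $\|p\xi'\|$ and $\|yp\xi''\|$ in turn. Thus $\|\xi\|_X\lesssim_K\delta$.

*Step 3: the size of $\delta$.* We have $\|h\|\le\|\zeta\|+\|\xi\|\lesssim_K\beta+\delta$. Ladyzhenskaya's inequality on $\mathbb R^2$ and (4.8) give
$$
\|h\|_{L^4}^2\lesssim\|h\|\,\|\sqrt y\,h'\|\lesssim_K(\beta+\delta)\beta^{3/2}.
$$
Hence $\delta\lesssim_K\beta^{5/4}$. Since $\zeta'=h'+\xi'$, this proves (4.6).

For (4.7), take $r=q\int_0^y(g-\kappa)$ in (4.9). Its norm is bounded by (2.1) and (4.8). The other terms are $O_K(\beta p^{-3/2})$, because $|\xi(0)|\lesssim_K\beta$ and $|\int_0^y\bar\zeta|\le2\beta\sqrt y$.

Finally, $W\le2\kappa\|1/p\|_X+2\sqrt Z+C_K\beta^{5/4}\le C\beta$ when $\alpha$ is small. ∎

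**Lemma 5 (the chemoattractant).** *We have*
$$
Z_s+\kappa Z\le C_K\,\beta^{5/4}\big(\sqrt D+\beta^2\big).
$$

*Proof.* Let $F=yh'=yj+\psi(g-\kappa)$. By (4.2) and (3.2), $|\int_0^1\psi(g-\kappa)|\lesssim\sqrt D+\beta^2$. Using $|\psi'|\le q$, (2.2) with $k=2$, and (3.2), we get
$$
\|F'\|\le\|(yj)'\|+\|\psi g'\|+\|q(g-\kappa)\|\lesssim\sqrt D+\beta^2 .
$$
Differentiating (2.7) gives
$$
\zeta_s+\kappa(y\zeta)'=F',\qquad (y\zeta')_s+\kappa(y\cdot y\zeta')'=yF''.
$$
Multiply the first equation by $\zeta=h+\xi$ and the second by $y\zeta'=F+y\xi'$, and integrate. Since $\int FF'=0$,
$$
\frac12(Z_s+\kappa Z)=-\int yh'^2-\int yF'^2+\int\big(\xi-(y^2\xi')'\big)F'\le C\|\xi\|_X\|F'\| .
$$
Now apply (4.6). The computation is justified by the cutoff used in Lemma 3. The cutoff errors tend to zero because $\zeta$, $y\zeta'$, $h$, $F$ and $F'$ belong to $L^2_{\rm loc}(ds;L^2)$. ∎

**Lemma 6 (the blow-up law).** *We have*
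$$
\kappa=\beta\big(1+O_K(L^{-1})\big),\qquad \beta_s=-\frac{\beta^2}L\big(1+O_K(L^{-1})\big),\qquad \theta_t=-1+O_K(L^{-1}).
$$

*Proof.* By (4.7),
$$
m(\ell y)-2=-\frac2p+2\kappa\log p+O_K\big(\beta(1+\sqrt{\beta y})\big).
$$
Put $y=\tau/\beta$, so that $1/p\le\beta/\tau$ and $\log p=L+\log(\beta+\tau)$. Integrating against $\tau e^{-\tau}$ gives
$$
A(\theta)=2\kappa L+O_K(\beta). \tag{4.10}
$$
Comparison with (4.3) proves the first claim.

Next write $A=\int(m-2)\Gamma\,d\rho$ with $\Gamma=\theta^{-2}\rho e^{-\rho/\theta}$. We have $(\rho\Gamma)_\rho=(2-\rho/\theta)\Gamma$ and $\partial_\theta A=\int(\rho/\theta)\,u\,\Gamma\,d\rho$. So (2.4) and one integration by parts give the exact identity
$$
\frac{d}{dt}A\big(t,\theta(t)\big)=\int\Big[(1+\theta_t)\frac\rho\theta+n-2\Big]u\,\Gamma\,d\rho .
$$
By (4.3), its rescaled form is
$$
2(L-1)\frac{\beta_s}{\beta^2}=(1+\theta_t)I_1+I_2, \tag{4.11}
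$$
where
$$
I_1=\beta\int y^2(q+w)e^{-\beta y},\qquad I_2=\int y\Big(z-\frac2p\Big)(q+w)e^{-\beta y}.
$$

By (4.7), $|w|\lesssim_K\beta/p+|r|$. Hence, by Cauchy–Schwarz,
$$
\int y^k|w|e^{-\beta y}\lesssim_K\beta^{1-k}\qquad\big(k=\tfrac12,\tfrac32,2\big).
$$
In particular $I_1=O_K(1)$. For $I_2$, use $\int2yq/p=2$, together with $1-e^{-\beta y}\le\sqrt{\beta y}$ and $|z|\le\beta\sqrt y$. This gives
$$
|I_2+2|\lesssim\sqrt\beta+\int\big(\beta y^{-1/2}+y^{1/2}|w|+\beta y^{3/2}|w|\big)e^{-\beta y}\lesssim_K\sqrt\beta .
$$

Finally, differentiating $\theta=\ell/\beta$ and using the first claim,
$$
1+\theta_t=1-\frac\kappa\beta-\frac{\beta_s}{\beta^2}=O_K(L^{-1})-\frac{\beta_s}{\beta^2}. \tag{4.12}
$$
Thus (4.11) becomes
$$
\big(2L+O_K(1)\big)\frac{\beta_s}{\beta^2}=-2+O_K(L^{-1}).
$$
This is the second claim, and (4.12) then gives the third. ∎

## 5. Proof of the theorem

### Step 1. The trapping bounds improve

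Consider a trapped solution. Lemmas 3 and 4 give
$$
H_s+\kappa H+D\le C_0\beta^4,
$$
with $C_0$ independent of $K$. For small $\alpha$, Lemma 6 gives $\kappa-3|\beta_s|/\beta\ge\beta/2$. Adding Lemma 5 and using Young's inequality,
$$
\begin{aligned}
E_s+\frac\beta2E&\le C_0\beta-\frac D{\beta^3}+C_K\beta^{-3/4}\big(\sqrt D+\beta^2\big)\\
&\le C_0\beta+C_K'\beta^{5/4}\le(C_0+1)\beta .
\end{aligned}
$$
So, as long as a solution with trapped data remains trapped,
$$
E\le\max\{E(0),\,2C_0+2\},\qquad |\kappa-\beta|\le\beta/4. \tag{5.1}
$$
The second bound comes from Lemma 6.

### Step 2. The set $\mathcal O$

For the data (1.2), take $\ell=1/4$. Then $\zeta=0$, so this scale is admissible and $Z=0$. Moreover
$$
w=\frac{2a}pe^{-ay},\qquad g=a(1-ap)e^{-ay},\qquad g'=a^2(ap-2)e^{-ay},\qquad j=\frac{4a^2}pe^{-ay}.
$$
Hence, for small $a$,
$$
H\lesssim a^3,\qquad \|w\|_X\lesssim a,\qquad 0<\int w\lesssim a\log(1/a),
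$$
and (4.2) gives $\kappa=a+O(a^2)$.

We also have $\int_0^yw=2a\log p+O(a^2y)$. The computation leading to (4.10) therefore gives
$$
A(\ell/b)=2a\log(1/b)+O(a)\qquad\text{for } a/2\le b\le2a .
$$
It follows that $\beta/a\to1$ as $a\to0$. Thus, for small $a$, we have $|\kappa-\beta|<\beta/2$ and $E=H/\beta^3\le C_1$, with $C_1$ an absolute constant.

Now fix $K=1+\max\{C_1,2C_0+2\}$, and then take any sufficiently small $\alpha$. Let $\mathcal O$ be the set of data in $\mathcal E_+$ such that:

- $\|(u_0-Q,v_0-\phi_Q)\|_{\mathcal E}<\alpha$;
- $8\pi<\int u_0<8\pi+\alpha$;
- the data are trapped for some admissible scale.

This set contains (1.2) for all small $a$. Dilations act strongly continuously on $X$ and $Y$, so $\ell,\kappa,\beta,H,Z$ vary continuously with the data. All the defining inequalities are strict, so $\mathcal O$ is open in $\mathcal E_+$. This proves assertions 1 and 4.

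### Step 3. Blow-up

Take data in $\mathcal O$. Let $[0,T_1)\subset[0,T)$ be the maximal interval on which $\ell$ continues as an admissible scale and the solution stays trapped. On this interval $\theta>0$, and $\theta_t\le-1/2$ by Lemma 6. Hence $T_1<\infty$. Since $\kappa>0$, the scale $\ell$ decreases to a limit $\ell_1\ge0$.

Suppose that $\ell_1>0$. Since $W\le C\beta$, the norm $\|(u,v)\|_{W_Q}$ is bounded on $[0,T_1)$, so $T_1<T$ by Lemma 2. The scale $\ell_1$ is admissible at time $T_1$, because
$$
\int_0^1y(q+\zeta)\ge\int_0^1\psi-\alpha>0 .
$$
By (5.1) and continuity, the strict inequalities (4.4) hold at $T_1$. The solution is then trapped beyond $T_1$, a contradiction.

Therefore $\ell\to0$. By (2.3),
$$
u(t,0)=\frac{2+O(\beta)}\ell\to\infty\qquad\text{as }t\to T_1 .
$$
So $T=T_1<\infty$, which is assertion 2.

### Step 4. Profile and rate

Constants may now depend on the data. By Lemma 6,
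$$
L_s=\frac\beta L\big(1+O(L^{-1})\big)>0,\qquad \Big(\log\frac1\ell\Big)_s=\kappa=\big(L+O(1)\big)L_s .
$$
Integration gives $\log(1/\ell)=\frac12L^2+O(L)$. Since $\ell\to0$, it follows that $L\to\infty$. By Lemma 4,
$$
\|(\varepsilon,\eta)\|_{W_Q}\simeq W\lesssim\beta\to0 .
$$

Since $\theta=\ell e^L$, we also have $\log(1/\theta)=\frac12L^2+O(L)$, and so $\theta\to0$. As $\theta_t\to-1$, this gives $\theta=(T-t)(1+o(1))$. Hence $|\log(T-t)|=\frac12L^2+O(L)$, that is,
$$
L=\sqrt{2|\log(T-t)|}+O(1).
$$
We conclude that
$$
\lambda=2\sqrt\ell=2\sqrt\theta\,e^{-L/2}=\sqrt{T-t}\;e^{-\sqrt{|\log(T-t)|/2}+O(1)} ,
$$
and that $\beta=\ell/\theta\simeq\lambda^2/(T-t)$. This proves assertion 3, with the stated rate of convergence, and completes the proof. ∎
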